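\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\mingens}{Mingens}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
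\newcommand{\sfk}{\mathsf{k}}
\newcommand{\qand}{\quad\mbox{and}\quad}

\title[Weighted monomial ideals via extremal ideals]{Symbolic powers of weighted monomial ideals\\ via extremal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'endez, Vaz Pinto and Villarreal conjectured that if the irreducible components of a monomial ideal have pairwise incomparable radicals, and its symbolic and ordinary powers agree, then the ideal is obtained from a square-free one by replacing each variable with a power of itself. We disprove this conjecture and prove the classification that replaces it. For each $r\ge 2$, the $r$-th symbolic and ordinary powers of such an ideal agree if and only if they agree for its radical and the exponents in its components are constant on the connected components of certain graphs. All these ideals with a given radical are images of one square-free ideal, a variant of the extremal ideal, under maps that preserve the symbolic powers in question and their minimal free resolutions. The conjecture holds when the radical is unmixed or is generated in one degree. The smallest counterexamples have four generators and five variables.
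\end{abstract}
\maketitle

\section{\bf Introduction}

A monomial ideal $I$ in $R=\sfk[x_1,\dots,x_n]$, where $\sfk$ is a field, is a {\bf Simis ideal} if its symbolic powers
\[
I^{(r)}=\bigcap_{\fp\in\Min(I)}(I^rR_\fp\cap R)
\]
equal its ordinary powers $I^r$ for all $r\ge1$. For square-free ideals this is the max-flow min-cut property of combinatorial optimization \cite{GVV,HHTZ}. Much less is known once exponents are allowed. The first case to consider is that of an ideal with one irreducible component for each minimal prime, and no other components:
\begin{equation}\label{eq:intro}
I=\bigcap_{\fp\in\Min(I)}\big(x_j^{w_{j,\fp}}\colon x_j\in\fp\big).
\end{equation}
In the terminology of \cite{MVV}, such an ideal has no embedded primes and its irreducible decomposition is {\bf minimal}. If the weight $w_{j,\fp}$ depends only on $j$, then $I$ is a {\bf standard linear weighting} of $\sqrt I$: it arises from $\sqrt I$ by a substitution $x_j\mapsto x_j^{w_j}$. This substitution is faithfully flat, and it takes square-free Simis ideals to Simis ideals. M\'endez, Vaz Pinto and Villarreal proposed that there are no other examples.

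\begin{conjecture}[\cite{MVV}]\label{conj}
Let $I$ be a monomial ideal without embedded primes whose irreducible decomposition is minimal. If $I$ is Simis, then $I$ is a standard linear weighting of a square-free Simis ideal.
\end{conjecture}

The evidence in \cite{MVV} comes from ideals of height two, such as duals of edge ideals of weighted oriented graphs. Bordoloi, Das and Kumar proved the conjecture for ideals whose generators involve two variables each \cite{BDK1}, and recently for further classes \cite{BDK2}. We show that it fails in general.

\begin{introtheorem}[Theorem~\ref{t:family}]\label{t:A}
Over any field, the ideal
\[
(ac,\ bd,\ bcz,\ adz^2)=(a,b)\cap(c,d)\cap(a,d,z)\cap(b,c,z^2)
\]
is Simis, so Conjecture~\ref{conj} is false. More generally, any finite set of positive integers is the set of weights of a single variable in some Simis ideal of the form \eqref{eq:intro}.
\end{introtheorem}

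\subsubsection*{\bf The classification:}
Our main result determines exactly which weights can occur. Let $J=\sqrt I$. For each $j$ we form a bipartite graph $G_j$ whose vertices are the minimal generators of $J$ divisible by $x_j$ and the minimal primes of $J$ containing $x_j$. A generator $m$ is joined to a prime $\fp$ when $x_j$ is the only variable of $\fp$ that divides $m$. We call the weights {\bf admissible} if, for every $j$, the function $\fp\mapsto w_{j,\fp}$ is constant on each connected component of $G_j$.

\begin{introtheorem}[Theorem~\ref{t:main}]\label{t:B}
Let $I$ be as in \eqref{eq:intro}, let $J=\sqrt I$, and let $r\ge2$. Then
\[
I^{(r)}=I^r\quad\iff\quad J^{(r)}=J^r\ \text{ and the weights are admissible.}
\]
In particular, $I$ is Simis if and only if $J$ is Simis and the weights are admissible.
\end{introtheorem}

Thus the Simis problem for the ideals \eqref{eq:intro} reduces, one power at a time, to the square-free problem and a connectivity test. We make no claim about the square-free problem itself, which is the subject of the Conforti--Cornu\'ejols conjecture.

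\subsubsection*{\bf Extremal ideals:}
A similar construction appears in the work of Chau, Duval, Faridi, Holleben, Morey and \c Sega \cite{CDFHMS}. They use the extremal ideal $\E_q$ of \cite{Lr}, whose variables are indexed by sets of generators, and a ring homomorphism that carries $\E_q$ to a given square-free ideal with $q$ generators. They show that this map preserves symbolic powers and transports free resolutions \cite[Theorems 4.4 and 6.1]{CDFHMS}.

We work with a square-free ideal $\E_J$ that has one variable for each connected component of each graph $G_j$. Admissible weights $w$ define a homomorphism $\psi_w$ from the ring of $\E_J$ to $R$. The arguments of \cite{CDFHMS} rest on the fact that distinct variables have coprime images, so that least common multiples are preserved. This fails for $\psi_w$, which may send several variables to powers of the same $x_j$. What takes its place is a cancellation property: no minimal generator of the relevant power of $\E_J$ involves two such variables (Proposition~\ref{p:cancel}). The model for this is the classical device of replacing an undirected edge of a network by two opposite arcs and cancelling opposite flows \cite{FF}.

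The construction also shows how much of Conjecture~\ref{conj} survives.

\begin{introtheorem}[Theorems~\ref{t:psi}, \ref{t:positive} and~\ref{t:betti}]\label{t:C}
Let $I$ be a Simis ideal as in \eqref{eq:intro}, and let $J=\sqrt I$. Then
\begin{enumerate}
\item $I^{(r)}=\psi_w(\E_J^{(r)})R$ for all $r\ge1$;
\item $\beta_i(I^r)=\beta_i(\E_J^r)=\beta_i(J^r)$ for all $i\ge0$ and $r\ge1$;
\item $I$ is a standard linear weighting of $J$ if $J$ is unmixed, is generated in one degree, or is the facet ideal of a simplicial forest;
\item $I$ is a standard linear weighting of $J$ if $I$ has at most three minimal generators or $n\le4$.
\end{enumerate}
\end{introtheorem}

The paper is organized as follows. Section~\ref{s:def} defines $\E_J$ and $\psi_w$. Section~\ref{s:nec} proves that the two conditions in Theorem~\ref{t:B} are necessary, and Section~\ref{s:suf} uses $\E_J$ to prove that they are sufficient. Section~\ref{s:conj} contains the counterexamples and the cases in which the conjecture holds. Section~\ref{s:betti} treats free resolutions.

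\section{\bf The map $\psi_w$ and the extremal ideal $\E_J$}\label{s:def}

Throughout, $J$ is a nonzero proper square-free monomial ideal of $R$, and $\mingens(J)$ is its minimal monomial generating set. Unused variables play no role, so we assume that each $x_j$ divides some element of $\mingens(J)$.

For a monomial $u$, let $\deg_j u$ be the exponent of $x_j$ in $u$. For a prime $\fp$ generated by variables, set
\[
\ord_\fp(u)=\sum_{x_j\in\fp}\deg_j u .
\]
Then $u\in J^{(r)}$ if and only if $\ord_\fp(u)\ge r$ for all $\fp\in\Min(J)$. We will use the following observation several times.

\begin{lemma}\label{l:tight}
Let $m_1,\dots,m_r\in\mingens(J)$ and $\fp\in\Min(J)$. Suppose that $m_1\cdots m_r$ divides a monomial $u$ with $\ord_\fp(u)=r$. Then $\ord_\fp(m_t)=1$ for every $t$, and each variable of $\fp$ has the same exponent in $m_1\cdots m_r$ as in $u$.
\end{lemma}

\begin{proof}
Each $\ord_\fp(m_t)$ is at least $1$, and their sum is at most $\ord_\fp(u)=r$.
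\end{proof}

\begin{definition}[{\bf Weightings}]\label{d:weight}
A {\bf weighting} $w$ of $J$ assigns a positive integer $w_{j,\fp}$ to each pair $(j,\fp)$ with $\fp\in\Min(J)$ and $x_j\in\fp$. We set
\[
Q_\fp=\big(x_j^{w_{j,\fp}}\colon x_j\in\fp\big)\qand I_w=\bigcap_{\fp\in\Min(J)}Q_\fp .
\]
The weighting is {\bf standard} if $w_{j,\fp}$ depends only on $j$.
\end{definition}

The ideals $I_w$ are exactly the ideals \eqref{eq:intro} with radical $J$. Since $Q_\fp$ is the $\fp$-primary component of $I_w$, the ideal $I_w$ determines $w$, and it is a standard linear weighting of a square-free ideal if and only if $w$ is standard. The powers of $Q_\fp$ are $\fp$-primary, so $I_w^{(r)}=\bigcap_\fp Q_\fp^r$. Hence, for a monomial $u$,
\begin{equation}\label{eq:member}
u\in I_w^{(r)}\quad\iff\quad \sum_{x_j\in\fp}\left\lfloor\frac{\deg_j u}{w_{j,\fp}}\right\rfloor\ge r\quad\text{for all }\fp\in\Min(J).
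\end{equation}

\begin{definition}[{\bf Blocks}]\label{d:block}
For $1\le j\le n$, let $G_j=G_j(J)$ be the bipartite graph with vertex set
\[
\{m\in\mingens(J)\colon x_j\mid m\}\ \sqcup\ \{\fp\in\Min(J)\colon x_j\in\fp\},
\]
in which $m$ and $\fp$ are adjacent if $\ord_\fp(m)=1$. A {\bf block of $x_j$} is a connected component of $G_j$. We write $[m]_j$ and $[\fp]_j$ for the blocks containing $m$ and $\fp$. Blocks of different variables are regarded as different.

A weighting $w$ is {\bf admissible} if $w_{j,\fp}$ depends only on the block $B=[\fp]_j$. In that case we denote it by $w_B$.
\end{definition}

\begin{lemma}\label{l:isolated}
The graph $G_j$ has no isolated vertices.
\end{lemma}

\begin{proof}
If $m\in\mingens(J)$ and $x_j\mid m$, then $m/x_j$ lies outside some $\fp\in\Min(J)$, and this $\fp$ is adjacent to $m$. Now let $x_j\in\fp\in\Min(J)$. Every other minimal prime contains a variable outside $\fp$, so $x_j\prod_{x_l\notin\fp}x_l\in J$. A minimal generator dividing this monomial is adjacent to $\fp$.
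\end{proof}

In particular every block contains a prime, so $w_B$ is defined for every block $B$.

\begin{definition}[{\bf The ideal $\E_J$ and the map $\psi_w$}]\label{d:extremal}
Let $S_J$ be the polynomial ring over $\sfk$ with one variable $y_B$ for each block $B$. For $m\in\mingens(J)$ and $\fp\in\Min(J)$, put
\[
\epsilon_m=\prod_{x_j\mid m}y_{[m]_j}\qand \widetilde\fp=\big(y_{[\fp]_j}\colon x_j\in\fp\big).
\]
The {\bf extremal ideal of $J$} is $\E_J=(\epsilon_m\colon m\in\mingens(J))$. For an admissible weighting $w$, let
\[
\psi_w\colon S_J\to R,\qquad \psi_w(y_B)=x_j^{w_B}\quad\text{for each block $B$ of $x_j$},
\]
be the corresponding homomorphism of $\sfk$-algebras.
\end{definition}

As in the extremal ideal of \cite{Lr}, each variable of $S_J$ stands for a set of generators: $y_B$ divides $\epsilon_m$ exactly when $m\in B$.

\begin{example}\label{e:bridge}
Let
\[
J=(ac,\ bd,\ bcz,\ adz)=(a,b)\cap(c,d)\cap(a,d,z)\cap(b,c,z).
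\]
Its generators are the paths joining the terminals of the Wheatstone bridge network, in which $z$ is the middle edge. The graph of $a$ is the path
\[
(a,d,z)\ \text{---}\ ac\ \text{---}\ (a,b)\ \text{---}\ adz,
\]
so $a$ has one block. By symmetry, so do $b$, $c$ and $d$. The graph of $z$ consists of two disjoint edges, one joining $bcz$ to $(a,d,z)$ and the other joining $adz$ to $(b,c,z)$. They correspond to the two directions in which a path can cross the middle edge. After renaming variables,
\[
\E_J=(ac,\ bd,\ bcz_1,\ adz_2),
\]
and the substitution $z_1\mapsto z$, $z_2\mapsto z^2$ gives the ideal in Theorem~\ref{t:A}.
\end{example}

\section{\bf Radicals and weights}\label{s:nec}

In this section we draw two consequences from the equality $I_w^{(r)}=I_w^r$. The first is that the equality passes to the radical.

\begin{proposition}\label{p:radical}
Let $w$ be a weighting of $J$ and let $r\ge1$. If $I_w^{(r)}=I_w^r$, then $J^{(r)}=J^r$.
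\end{proposition}

\begin{proof}
Fix $j$, and let $w'$ be obtained from $w$ by changing all the weights $w_{j,\fp}$ to $1$. It suffices to show that $I_{w'}^{(r)}=I_{w'}^r$, since repeating this for each $j$ leads to $J$.

Let $x_j^av$ be a monomial in $I_{w'}^{(r)}$, where $x_j\nmid v$. For each minimal prime $\fp$ containing $x_j$, set
\[
d_\fp=r-\sum_{x_l\in\fp,\ l\ne j}\left\lfloor\frac{\deg_l v}{w_{l,\fp}}\right\rfloor .
\]
By \eqref{eq:member} we have $a\ge d_\fp$. Let $b$ be the maximum of $0$ and the numbers $w_{j,\fp}d_\fp$. Then $x_j^bv\in I_w^{(r)}=I_w^r$, again by \eqref{eq:member}. So there are monomials $u_1,\dots,u_r\in I_w$ whose product divides $x_j^bv$.

We claim that at most $a$ of the $u_t$ are divisible by $x_j$. This is clear if $b=0$. Otherwise choose $\fp$ with $b=w_{j,\fp}d_\fp$. At most $r-d_\fp$ of the $u_t$ are divisible by a generator of $Q_\fp$ other than $x_j^{w_{j,\fp}}$. Hence at least $d_\fp$ of them are divisible by $x_j^{w_{j,\fp}}$. These use up the whole exponent $b$, so exactly $d_\fp\le a$ of the $u_t$ are divisible by $x_j$.

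In each $u_t$ divisible by $x_j$, lower the exponent of $x_j$ to $1$. We obtain $r$ monomials in $I_{w'}$ whose product divides $x_j^av$.
\end{proof}

The second consequence is the restriction on the weights. A single power beyond the first is enough.

\begin{proposition}\label{p:admissible}
Let $w$ be a weighting of $J$. If $I_w^{(r)}=I_w^r$ for some $r\ge2$, then $w$ is admissible.
\end{proposition}

\begin{proof}
Write $I=I_w$. If $w$ is not admissible, then some $G_j$ contains primes $\fp$ and $\fq$ with a common neighbor $m$ such that $w_{j,\fp}<w_{j,\fq}$.

Let $\F$ be the set of monomials in $I$ that involve no variable of $\fp$ other than $x_j$. Every element of $\F$ lies in $Q_\fp$, so it is divisible by $x_j$. For a monomial $u$, set
\[
\delta(u)=\ord_\fq(u)-\deg_j u .
\]
A high power of $m$ lies in $\F$ and has $\delta=0$. Among the elements of $\F$ with $\delta=0$, choose $g$ with $e=\deg_j g$ as small as possible. Since $g\in Q_\fq$, we have $e\ge w_{j,\fq}>w_{j,\fp}$.

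Let $\F'=\{u\in\F\colon\deg_j u<e\}$. This set is nonempty, because it contains $x_j^{w_{j,\fp}}\prod_{x_l\notin\fp}x_l^N$ for large $N$. Choose $h\in\F'$ so that the pair $(\delta(h),\deg_j h)$ is lexicographically smallest, and put $e'=\deg_j h$. Thus $1\le e'<e$. Consider
\[
u=g^{r-1}h/x_j,\qquad\text{for which}\quad\deg_j u=(r-1)e+e'-1\qand\delta(u)=\delta(h).
\]

We show that $u\in I^{(r)}$. Let $Q$ be any of the irreducible components of $I$, and choose generators $g_0$ and $h_0$ of $Q$, both powers of variables, that divide $g$ and $h$ respectively. We claim that $g_0^{r-1}h_0$ divides $u$. Only the exponent of $x_j$ needs to be checked. That exponent is
\begin{itemize}
\item at most $e'\le(r-1)e+e'-1$, if $g_0$ is not a power of $x_j$;
\item at most $(r-1)e\le(r-1)e+e'-1$, if $h_0$ is not a power of $x_j$;
\item at most $re'\le(r-1)e+e'-1$, if both are powers of $x_j$, since then $g_0=h_0$.
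\end{itemize}
So $u\in Q^r$ for every $Q$, and therefore $u\in I^{(r)}=I^r$.

Let $u_1,\dots,u_r$ be monomials in $I$ whose product divides $u$. They all lie in $\F$. Since $\deg_j u<re$, one of them, say $u_1$, lies in $\F'$. Now $\sum_t\delta(u_t)\le\delta(h)$. By the choice of $h$ it follows that
\[
\delta(u_1)=\delta(h),\qquad\deg_j u_1\ge e',\qquad\delta(u_2)=\dots=\delta(u_r)=0 .
\]
By the choice of $g$, we get $\deg_j u_t\ge e$ for $t\ge2$. Hence $\deg_j u\ge(r-1)e+e'$, a contradiction.
\end{proof}

\section{\bf Symbolic powers via $\psi_w$}\label{s:suf}

We now assume that $J^{(r)}=J^r$ for some $r\ge2$. We first describe the primary decomposition and the $r$-th power of $\E_J$, and then carry them to $I_w$. Everything depends on the following gap: a generator and a prime in different blocks of $x_j$ share at least two variables besides $x_j$.

\begin{lemma}\label{l:three}
Suppose that $J^{(r)}=J^r$ for some $r\ge2$. If a generator $m$ and a prime $\fp$ lie in different blocks of $x_j$, then $\ord_\fp(m)\ge3$.
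\end{lemma}

\begin{proof}
Since $m$ and $\fp$ are not adjacent in $G_j$, we have $\ord_\fp(m)\ge2$. Suppose that equality holds. By Lemma~\ref{l:isolated} we may choose a neighbor $\fq$ of $m$ in $G_j$, and then a neighbor $f$ of $\fp$ in $G_j$ with $\ord_\fq(f)$ as small as possible. Set
\[
u=mf^{r-1}/x_j .
\]
The generators $m$ and $f$ lie in different blocks, so no prime in $G_j$ is adjacent to both. Hence $mf^{r-1}$ has order at least $r+1$ at each minimal prime containing $x_j$. It has order at least $r$ at the other minimal primes. Therefore $u\in J^{(r)}=J^r$, and $u$ is divisible by a product $m_1\cdots m_r$ of minimal generators.

We have $\ord_\fp(u)=r$ and $\deg_j u=r-1$. By Lemma~\ref{l:tight}, $r-1$ of the $m_t$ are divisible by $x_j$ and are neighbors of $\fp$ in $G_j$. The remaining one has order at least $1$ at $\fq$. By the choice of $f$,
\[
\ord_\fq(m_1\cdots m_r)\ge(r-1)\ord_\fq(f)+1 .
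\]
But $\ord_\fq(m)=1$, so $\ord_\fq(u)=(r-1)\ord_\fq(f)$. This is a contradiction.
\end{proof}

We pass from $J$ to $\E_J$ one variable at a time. Fix $j$, and let $R'$ be obtained from $R$ by replacing $x_j$ with the variables $y_B$, where $B$ ranges over the blocks of $x_j$. For $m\in\mingens(J)$, let $m'$ be obtained by replacing $x_j$, if it occurs, with $y_{[m]_j}$. For $\fp\in\Min(J)$, let $\fp'$ be obtained by replacing $x_j$, if it occurs, with $y_{[\fp]_j}$. Let $J'\subset R'$ be the ideal generated by the monomials $m'$.

\begin{lemma}\label{l:split}
Suppose that $J^{(r)}=J^r$ for some $r\ge2$. With the notation above:
\begin{enumerate}
\item the $m'$ are the minimal generators of $J'$, and the $\fp'$ are its minimal primes;
\item $\ord_{\fp'}(m')=1$ if and only if $\ord_\fp(m)=1$;
\item $(J')^{(r)}=(J')^r$.
\end{enumerate}
In particular, $G_l(J')$ is identified with $G_l(J)$ for every $l\ne j$.
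\end{lemma}

\begin{proof}
We have $\ord_{\fp'}(m')=\ord_\fp(m)$ unless $m$ and $\fp$ lie in different blocks of $x_j$. In that case $\ord_{\fp'}(m')=\ord_\fp(m)-1\ge2$, by Lemma~\ref{l:three}. This proves (2), and shows that $J'\subseteq\fp'$ for every $\fp$.

Let $s\in\{1,r\}$, so that $J^{(s)}=J^s$. We claim that
\begin{equation}\label{eq:split}
\bigcap_{\fp\in\Min(J)}(\fp')^s=(J')^s .
\end{equation}
The inclusion $\supseteq$ follows from $J'\subseteq\fp'$. Take a monomial $v\prod_By_B^{a_B}$ in the intersection, where $v$ involves only the variables $x_l$ with $l\ne j$. Let $d$ be the maximum of $0$ and the numbers $s-\ord_\fp(v)$ for the minimal primes $\fp$ containing $x_j$. Then $x_j^dv\in J^{(s)}=J^s$, so $x_j^dv$ is divisible by a product $m_1\cdots m_s$ of minimal generators.

If $d=0$, then $m_1'\cdots m_s'=m_1\cdots m_s$ divides $v$. If $d>0$, choose $\fp\ni x_j$ with $d=s-\ord_\fp(v)$, and let $B=[\fp]_j$. Our monomial lies in $(\fp')^s$, so $a_B\ge d$. By Lemma~\ref{l:tight}, each $m_t$ divisible by $x_j$ is adjacent to $\fp$ in $G_j$, and so lies in $B$. Thus $m_1'\cdots m_s'$ divides $y_B^dv$. This proves \eqref{eq:split}.

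The substitution $y_B\mapsto x_j$ takes $m'$ to $m$ and $\fp'$ to $\fp$. So there are no divisibilities among the $m'$ and no containments among the $\fp'$. The case $s=1$ of \eqref{eq:split} now gives (1), and the case $s=r$ gives (3). The last assertion follows from (1) and (2).
\end{proof}

\begin{proposition}\label{p:cancel}
Suppose that $J^{(r)}=J^r$ for some $r\ge2$, and let $s\in\{1,r\}$. Then
\begin{enumerate}
\item $\mingens(\E_J)=\{\epsilon_m\colon m\in\mingens(J)\}$ and $\Min(\E_J)=\{\widetilde\fp\colon\fp\in\Min(J)\}$;
\item $\ord_{\widetilde\fp}(\epsilon_m)=1$ if and only if $\ord_\fp(m)=1$;
\item $\E_J^{(s)}=\E_J^s$;
\item for each $j$, a minimal generator of $\E_J^s$ is divisible by $y_B$ for at most one block $B$ of $x_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:split} to $x_1,\dots,x_n$ in turn. Each step preserves the hypothesis and the blocks of the variables not yet replaced. The ideal reached at the end is therefore $\E_J$, and (1)--(3) follow.

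For (4), let $u=\epsilon_{m_1}\cdots\epsilon_{m_s}$ be a minimal generator of $\E_J^s$, and suppose that it is divisible by $y_B$ and by $y_C$, where $B$ and $C$ are blocks of $x_j$. By (3), $u/y_C\notin\E_J^{(s)}$. So there is $\fp\in\Min(J)$ with $[\fp]_j=C$ and $\ord_{\widetilde\fp}(u)=s$. By Lemma~\ref{l:tight}, applied to $\E_J$, and by (2), we have $\ord_\fp(m_t)=1$ for all $t$. Since $y_B\mid u$, some $m_t$ lies in $B$. This $m_t$ is adjacent to $\fp$ in $G_j$, so $B=C$.
\end{proof}

\begin{theorem}[{\bf $\psi_w$ preserves symbolic powers}]\label{t:psi}
Suppose that $J^{(r)}=J^r$ for some $r\ge2$, and let $w$ be an admissible weighting of $J$. Then
\[
\psi_w(\E_J)R=I_w\qand\psi_w(\E_J^{(r)})R=I_w^{(r)} .
\]
\end{theorem}

\begin{proof}
Let $s\in\{1,r\}$. Since $\psi_w(\widetilde\fp)R=Q_\fp$, Proposition~\ref{p:cancel}(1) gives $\psi_w(\E_J^{(s)})\subseteq\bigcap_\fp Q_\fp^s=I_w^{(s)}$.

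Conversely, let $u$ be a monomial in $I_w^{(s)}$. For each block $B$ of each variable $x_j$, put $b_B=\lfloor(\deg_j u)/w_B\rfloor$. By \eqref{eq:member}, the monomial $\prod_By_B^{b_B}$ lies in $\E_J^{(s)}=\E_J^s$. Let $v$ be a minimal generator of $\E_J^s$ that divides it. By Proposition~\ref{p:cancel}(4), for each $j$ the monomial $v$ involves at most one block $B$ of $x_j$. The exponent of $x_j$ in $\psi_w(v)$ is therefore either $0$ or at most $w_Bb_B\le\deg_j u$. Thus $\psi_w(v)$ divides $u$.
\end{proof}

\begin{theorem}\label{t:main}
Let $w$ be a weighting of $J$, and let $r\ge2$. The following are equivalent:
\begin{enumerate}
\item $I_w^{(r)}=I_w^r$;
\item $J^{(r)}=J^r$ and $w$ is admissible.
\end{enumerate}
In particular, $I_w$ is Simis if and only if $J$ is Simis and $w$ is admissible.
\end{theorem}

\begin{proof}
Propositions~\ref{p:radical} and~\ref{p:admissible} show that (1) implies (2). If (2) holds, then Theorem~\ref{t:psi} and Proposition~\ref{p:cancel}(3) give
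\[
I_w^{(r)}=\psi_w(\E_J^{(r)})R=\psi_w(\E_J^r)R=\big(\psi_w(\E_J)R\big)^r=I_w^r .
\]
The last assertion follows, since $I_w^{(1)}=I_w$ and $J^{(1)}=J$.
\end{proof}

Monta\~no and N\'u\~nez-Betancourt \cite{MNB} proved that a square-free monomial ideal $J$ with $q$ minimal generators is Simis as soon as $J^{(r)}=J^r$ for all $r\le\lceil q/2\rceil$. With Theorem~\ref{t:main}, this yields a finite test whose length does not depend on the weights.

\begin{corollary}\label{c:test}
If $J$ has $q$ minimal generators, then $I_w$ is Simis if and only if $I_w^{(r)}=I_w^r$ for $2\le r\le\max\{2,\lceil q/2\rceil\}$.
\end{corollary}

\section{\bf The conjecture of M\'endez, Vaz Pinto and Villarreal}\label{s:conj}

By Theorem~\ref{t:main}, if $J$ is Simis, then Conjecture~\ref{conj} holds for all ideals with radical $J$ if and only if every graph $G_j$ is connected. We first show that a variable can have any number of blocks. The proof is direct and does not use the earlier results.

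Let $w_1,\dots,w_k$ be positive integers. In the polynomial ring with variables $z$ and $a_i,b_i,c_i,d_i$ for $2\le i\le k$, define
\begin{equation}\label{eq:family}
K_1=(z^{w_1})\qand K_i=(a_ic_i,\ b_id_i,\ a_id_iz^{w_i})+b_ic_iK_{i-1}\quad\text{for }2\le i\le k .
\end{equation}

\begin{theorem}\label{t:family}
The ideal $K_k$ is Simis, has no embedded primes, and has a minimal irreducible decomposition. The exponents of $z$ in its irreducible components are $w_1,\dots,w_k$. In particular, $K_k$ is a counterexample to Conjecture~\ref{conj} whenever the $w_i$ are not all equal.
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $k\ge2$, and drop the subscript $k$ from $a_k,b_k,c_k,d_k$. Consider the irreducible ideals
\begin{equation}\label{eq:components}
(a,b),\qquad(c,d),\qquad(b,c,z^{w_k}),\qquad(a,d)+Q,
\end{equation}
where $Q$ ranges over the irreducible components of $K_{k-1}$. Each of them contains $K_k$, and their radicals are pairwise incomparable. It therefore suffices to show that, for every $r\ge1$, the intersection of their $r$-th powers is contained in $K_k^r$. Indeed, the case $r=1$ identifies \eqref{eq:components} as the irreducible components of $K_k$, and the general case then gives $K_k^{(r)}=K_k^r$.

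Let $a^\alpha b^\beta c^\gamma d^\delta v$ be a monomial in this intersection, where $v$ does not involve $a,b,c,d$. Then $\alpha+\beta\ge r$ and $\gamma+\delta\ge r$. Put $p=r-\beta-\gamma$ and $p'=r-\alpha-\delta$.

If $p>0$, then $z^{w_kp}\mid v$, and our monomial is divisible by
\[
(adz^{w_k})^p(ac)^\gamma(bd)^\beta=a^{r-\beta}b^\beta c^\gamma d^{r-\gamma}z^{w_kp}\in K_k^r .
\]
If $p'>0$, then $v\in\bigcap_QQ^{p'}=K_{k-1}^{p'}$ by induction, and our monomial is divisible by
\[
(bc)^{p'}v\,(ac)^\alpha(bd)^\delta=a^\alpha b^{r-\alpha}c^{r-\delta}d^\delta v\in K_k^r .
\]
If $p\le0$ and $p'\le0$, then $\alpha+\beta$, $\alpha+\delta$, $\gamma+\beta$ and $\gamma+\delta$ are all at least $r$. So $\min\{\alpha,\gamma\}+\min\{\beta,\delta\}\ge r$, and our monomial lies in $(ac,bd)^r\subseteq K_k^r$.
\end{proof}

Taking $k=2$ and $(w_1,w_2)=(1,2)$ gives the ideal in Theorem~\ref{t:A}. Its radical satisfies $(bcz)(adz)=z^2(ac)(bd)$. The next lemma shows that a relation of this kind is present in every counterexample.

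\begin{lemma}\label{l:relation}
Suppose that $J^{(2)}=J^2$, and that the generators $m_1$ and $m_2$ lie in different blocks of $x_j$. Then there are $f_1,f_2\in\mingens(J)$ such that $x_j^2f_1f_2$ divides $m_1m_2$.
\end{lemma}

\begin{proof}
Let $u=m_1m_2/x_j^2$ and $\fp\in\Min(J)$. If $x_j\notin\fp$, then clearly $\ord_\fp(u)\ge2$. If $x_j\in\fp$, then $[\fp]_j\ne[m_t]_j$ for some $t$, and $\ord_\fp(m_t/x_j)\ge2$ by Lemma~\ref{l:three}. Hence $u\in J^{(2)}=J^2$.
\end{proof}

A {\bf special triangle} of $J$ consists of three variables and three minimal generators such that each of these generators is divisible by exactly two of these variables, and all three pairs occur. The facet ideal of a simplicial forest has no special triangle \cite{HHTZ}.

\begin{theorem}\label{t:positive}
Let $w$ be a weighting of $J$ such that $I_w$ is Simis. Then $J$ is Simis, and $w$ is standard in each of the following cases:
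\begin{enumerate}
\item $J$ is unmixed;
\item $J$ is generated in one degree;
\item $J$ is generated in degrees at most two, or its minimal primes have height at most two;
\item $J$ has no special triangle;
\item $J$ has at most three minimal generators, or $n\le4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main}, $J$ is Simis and $w$ is admissible. It suffices to show that in each case every variable has only one block.

Suppose that $J$ is unmixed of height $h$. Then $x_1\cdots x_n\in J^{(h)}=J^h$, so this monomial is divisible by a product $m_1\cdots m_h$ of minimal generators. Lemma~\ref{l:tight} applies to every minimal prime. It shows that each $x_j$ divides some $m_t$, and that this $m_t$ is adjacent to all the primes in $G_j$. So $G_j$ is connected, which proves (1).

For the other cases, suppose that some $x_j$ has two blocks. Lemma~\ref{l:three} gives a generator of degree at least $3$ and a minimal prime of height at least $3$, which excludes (3). Choose $m_1,m_2,f_1,f_2$ as in Lemma~\ref{l:relation}. Comparing degrees excludes (2).

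Neither $f_1$ nor $f_2$ is divisible by $x_j$, so both differ from $m_1$ and $m_2$. Each $f_t$ divides $m_1m_2$, but by minimality it divides neither factor. Hence $f_t$ is divisible by a variable $s_t$ that divides $m_1$ but not $m_2$, and by a variable $s_t'$ that divides $m_2$ but not $m_1$. The variables $x_j,s_1,s_1'$ and the generators $m_1,m_2,f_1$ form a special triangle, which excludes (4).

Finally, each $s_t$ and each $s_t'$ has exponent $1$ in $m_1m_2$, so it divides only one of $f_1$ and $f_2$. Thus $x_j,s_1,s_1',s_2,s_2'$ are five distinct variables, and $m_1,m_2,f_1,f_2$ are four distinct generators. This excludes (5).
\end{proof}

Case (1) covers all Cohen--Macaulay ideals, and case (3) recovers the case of the conjecture proved in \cite{BDK1}. By Theorem~\ref{t:betti} below, a Simis ideal $I_w$ has the same number of minimal generators as $J$. So case (5) shows that the ideal in Theorem~\ref{t:A} has the least possible number of generators and of variables among all counterexamples.

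\section{\bf Free resolutions and Betti numbers via $\psi_w$}\label{s:betti}

Conjecture~\ref{conj} would have implied, by flatness, that the powers of a Simis ideal $I_w$ have the same total Betti numbers as the powers of its radical. This consequence is true. Since $\psi_w$ does not preserve least common multiples, the argument with the Taylor resolution used in \cite[Theorem 6.1]{CDFHMS} does not apply, and we use Proposition~\ref{p:cancel}(4) instead. We grade $S_J$ by $\deg y_B=w_B$, so that $\psi_w$ is homogeneous.

\begin{theorem}[{\bf $\psi_w$ preserves minimal free resolutions}]\label{t:betti}
Suppose that $I_w^{(r)}=I_w^r$ for some $r\ge2$, and let $s\in\{1,r\}$. If $F_\bullet$ is the minimal multigraded free resolution of $S_J/\E_J^s$, then $F_\bullet\otimes_{S_J}R$ is a minimal free resolution of $R/I_w^s$, where $R$ is an $S_J$-module via $\psi_w$. Consequently
\[
\beta_i(I_w^s)=\beta_i(\E_J^s)=\beta_i(J^s)\quad\text{for all }i\ge0,\qquad\text{and}\qquad\depth R/I_w^s=\depth R/J^s .
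\]
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main}, $w$ is admissible and $J^{(r)}=J^r$. For $0\le j\le n$, let $S_j$ be the polynomial ring in $x_1,\dots,x_j$ and the variables $y_B$ for the blocks $B$ of $x_{j+1},\dots,x_n$. Then $\psi_w$ factors as
\[
S_J=S_0\to S_1\to\dots\to S_n=R,
\]
where the $j$-th map sends $y_B$ to $x_j^{w_B}$ for the blocks $B$ of $x_j$ and fixes the other variables. Put $L_j=\E_J^sS_j$, so that $L_n=I_w^s$ by Theorem~\ref{t:psi}. The proof of that theorem, with the exponents of the remaining variables $y_B$ left unchanged, gives
\begin{equation}\label{eq:partial}
L_j=\bigcap_{\fp\in\Min(J)}(\widetilde\fp S_j)^s .
\end{equation}

Fix $j\ge1$ and let $A=\sfk[y_B\colon B\text{ a block of }x_j]\subseteq S_{j-1}$. For a monomial $v$ in the other variables of $S_{j-1}$, let
\[
\mathfrak a_v=\{u\in A\colon uv\in L_{j-1}\}.
\]
We claim that $\mathfrak a_v$ is either zero or of the form $(y_B^e)$ with $e\ge0$. The generators of each ideal $\widetilde\fp S_{j-1}$ involve at most one variable of $A$. By \eqref{eq:partial}, $\mathfrak a_v$ is thus an intersection of ideals, each of which is zero or generated by a power of one variable. So $\mathfrak a_v$ is zero or is generated by a single monomial $u$. In the second case, $uv$ is divisible by the image of a minimal generator of $\E_J^s$. By Proposition~\ref{p:cancel}(4), that image involves at most one variable of $A$. Its factor in $A$ divides $u$ and belongs to $\mathfrak a_v$, so it equals $u$. This proves the claim.

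As an $A$-module, $S_{j-1}/L_{j-1}\cong\bigoplus_vA/\mathfrak a_v$. The image of $y_B^e$ in $\sfk[x_j]$ is a nonzerodivisor, so $\Tor_i^A(A/\mathfrak a_v,\sfk[x_j])=0$ for all $i>0$. Since $S_{j-1}$ is free over $A$ and $S_j=S_{j-1}\otimes_A\sfk[x_j]$, we obtain
\[
\Tor_i^{S_{j-1}}(S_{j-1}/L_{j-1},S_j)\cong\Tor_i^A(S_{j-1}/L_{j-1},\sfk[x_j])=0\quad\text{for all }i>0 .
\]
By induction on $j$, the complex $F_\bullet\otimes_{S_J}S_j$ is a free resolution of $S_j/L_j$. It is minimal, because each map sends variables into the homogeneous maximal ideal. The case $j=n$ proves the first assertion and gives $\beta_i(I_w^s)=\beta_i(\E_J^s)$.

The same argument applies to the weighting in which all weights are $1$, and gives $\beta_i(J^s)=\beta_i(\E_J^s)$. The equality of depths follows from the Auslander--Buchsbaum formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDK1}
P.~Bordoloi, K.~K.~Das and R.~Kumar, \textit{Support-2 monomial ideals that are Simis}, preprint, 2025.

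\bibitem{BDK2}
P.~Bordoloi, K.~K.~Das and R.~Kumar, \textit{The Mendez-Pinto-Villarreal Conjecture for some classes of monomial ideals}, arXiv:2607.25683, 2026.

\bibitem{CDFHMS}
T.~Chau, A.~Duval, S.~Faridi, T.~Holleben, S.~Morey and L.~\c Sega, \textit{Symbolic powers and integral closures via extremal ideals}, arXiv:2602.05076, 2026.

\bibitem{Lr}
S.~M.~Cooper, S.~El Khoury, S.~Faridi, S.~Mayes-Tang, S.~Morey, L.~M.~\c Sega and S.~Spiroff, \textit{Simplicial resolutions of powers of square-free monomial ideals}, Algebr. Comb. \textbf{7} (2024), 77--107.

\bibitem{FF}
L.~R.~Ford and D.~R.~Fulkerson, \textit{Flows in Networks}, Princeton University Press, 1962.

\bibitem{GVV}
I.~Gitler, C.~E.~Valencia and R.~H.~Villarreal, \textit{A note on Rees algebras and the MFMC property}, Beitr\"age Algebra Geom. \textbf{48} (2007), 141--150.

\bibitem{HHTZ}
J.~Herzog, T.~Hibi, N.~V.~Trung and X.~Zheng, \textit{Standard graded vertex cover algebras, cycles and leaves}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6231--6249.

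\bibitem{MVV}
F.~O.~M\'endez, M.~Vaz Pinto and R.~H.~Villarreal, \textit{Symbolic powers: Simis and weighted monomial ideals}, J. Algebra Appl. (2025).

\bibitem{MNB}
J.~Monta\~no and L.~N\'u\~nez-Betancourt, \textit{Splittings and symbolic powers of square-free monomial ideals}, Int. Math. Res. Not. IMRN (2021), no.~3, 2304--2320.

\end{thebibliography}

\end{document}
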